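\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\phe}{\varphi}
\newcommand{\kb}{\bar k}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
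\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Albanese Varieties of Singular Varieties\\
over an Arbitrary Field and in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esnault, Srinivas and Viehweg attached a generalized Albanese variety to
every reduced projective scheme over an algebraically closed field. Russell
described its dual 1-motive and descended it to perfect fields. We show that
it is defined over every field, commutes with every field extension, and has
a dual of the same shape. More generally, for a flat projective family over
a reduced noetherian base, the Albanese varieties of the fibres form a smooth
group scheme over a dense open subset, and this group scheme stays universal
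after arbitrary base change. Their dimension is upper semicontinuous on the
whole base.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a reduced projective scheme over an algebraically closed field.
The degree $0$ part of the Chow group $\CH_0(X,X_\sing)$ of Levine and
Weibel \cite{LW} has a universal regular quotient $\Alb(X,X_\sing)$,
constructed by Esnault, Srinivas and Viehweg \cite{ESV}. It is a smooth
connected commutative group, in general with toric and unipotent parts.
Russell \cite[Theorems 0.1--0.3]{Ru2} expressed its dual 1-motive by divisors
on a modification of $X$. He also proved that it descends to any
\emph{perfect} field over which an irreducible $X$ is defined.

We remove the hypothesis on the field, and then replace the field by a base
scheme; see Theorems \ref{main1}, \ref{main2} and \ref{main3}. The first step
is not formal. The Albanese map lives on the smooth locus of $X$, which is not
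proper, and Serre's Albanese variety of a non-proper variety does not commute
with inseparable extensions \cite{ACV,Sc2}.

Base change and relative existence theorems are known for morphisms from
proper schemes to abelian varieties, by Grothendieck \cite{FGA} and
Laurent--Schr\"oer \cite{LS}. They do not see the affine part of
$\Alb(X,X_\sing)$. For curves the group is $\Pic^0$. For normal varieties it
is an abelian variety, whose field of definition was studied by Chow (see
\cite[Ch.~VIII]{La}). It was observed in \cite{ESV} that the dimension can jump
in a flat family. The description of the Lie algebra given there controls
the jumps over $\mathbb C$, but not in positive or mixed characteristic.

\subsection{Leitfaden}

Let $\phe$ be a rational map from $X\subset\PP^N$ to a smooth commutative
group scheme, and let $d=\dim X$. We say that $\phe$ satisfies \emph{Abel's
relations} if the sum of its values on the intersection of $X$ with $d$
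hypersurfaces depends only on their degrees (Definition \ref{abel}). Over an
algebraically closed field this means that $\phe$ factors through rational
equivalence (Theorem \ref{equivalence}). Abel's relations make sense over any
base. An \emph{Albanese scheme} is a target which is universal for them after
every base change (Definition \ref{albscheme}). To avoid base points we allow
it to be disconnected, as in \cite{Ra}.

Abel's relations are preserved by Weil restriction. This gives
(No.~\ref{descent}):

\begin{theorem}\label{main1}
Let $X$ be a geometrically reduced projective scheme of pure positive
dimension over an arbitrary field $k$. Then $X$ has an Albanese scheme
$a\colon X_\sm\to\bA$. In particular:
\begin{enumerate}
\item[(a)] $a$ is universal among rational maps from $X$ to smooth commutative
$k$-group schemes that factor geometrically through rational equivalence.
\item[(b)] The formation of $a$ commutes with every extension of $k$. The
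identity component $A$ of $\bA$ is a $k$-form of
$\Alb(X_{\kb},(X_{\kb})_\sing)$.
\end{enumerate}
\end{theorem}

Let $L\subset A$ be the smallest subgroup scheme such that $B=A/L$ is an
abelian variety. It is affine, but over an imperfect field it need not be
smooth. The dual of $A$, in the sense of 1-motives with unipotent part
\cite[\S1.2]{Ru1}, is $[L^\vee\to B^\vee]$. Here $L^\vee$ is the functor of
characters of $L$, and a character is sent to the corresponding push-out of
$A$. We identify it with the help of a functor $\Div_{Y/X}$ of divisors with
vanishing push-forward (Definition \ref{divyx}, No.~\ref{dual}):

\begin{theorem}\label{main2}
In Theorem \ref{main1}, let $Y\to X$ be a birational morphism with $Y$ reduced
and projective. Suppose that, over a separable closure of $k$, every rational
map from $Y$ to an abelian variety is a morphism. Such a $Y$ always exists.
Let $\Pic^{\mathrm{ab}}_Y$ be the largest abelian subvariety of the Picard
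scheme of $Y$. Then the dual of $A$ is
\[
\bigl[\,\Div_{Y/X}\times_{\Pic_Y}\Pic^{\mathrm{ab}}_Y\longrightarrow
\Pic^{\mathrm{ab}}_Y\,\bigr].
\]
\end{theorem}

Most of the work goes into the relative statement (No.~\ref{families}):

\begin{theorem}\label{main3}
Let $S$ be a reduced noetherian scheme. Let $X\subset\PP^N_S$ be closed and
flat over $S$, with geometrically reduced fibres of pure dimension $d\ge1$.
\begin{enumerate}
\item[(a)] Over a dense open subset of $S$, the family $X$ has an Albanese
scheme. Its geometric fibres have the groups $\Alb(X_s,(X_s)_\sing)$ as
identity components, and its dual is described by Proposition \ref{duality}.
\item[(b)] The function $s\mapsto\dim\Alb(X_s,(X_s)_\sing)$ is constructible
and upper semicontinuous on $S$.
\end{enumerate}
\end{theorem}

For instance, the Albanese variety of a singular projective variety over a
number field commutes with reduction modulo almost all primes. In
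No.~\ref{sharp} we show that $S$ must be reduced and must be shrunk in (a),
and that projectivity and geometric reducedness cannot be dropped. A glossary
follows Section \ref{final}.

\section{Prerequisites}

All schemes are locally noetherian. A \emph{group} over $S$ is a smooth
separated commutative $S$-group scheme, not necessarily of finite type. A
\emph{family} over $S$ is a closed subscheme $X\subset\PP^N_S$, flat over $S$,
whose fibres are geometrically reduced of pure dimension $d\ge1$. An open
subset $U$ of the smooth locus $X_\sm$ is \emph{admissible} if it is dense in
every fibre. A \emph{rational map} on $X$ is a morphism on an admissible open
subset, up to shrinking. Fibres $X_s$, $X_\eta$ are always geometric fibres.

\subsection{The Universal Regular Quotient}

Let $X$ be a family over an algebraically closed field $k$, and let $U$ be
admissible. A \emph{Cartier curve} is a reduced closed curve $C\subset X$ such
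that $C\setminus U$ is finite and the ideal of $C$ is generated by a regular
sequence of length $d-1$ at each point of this set. The group
$\CH_0(X,X_\sing)$ is the quotient of $Z_0(U)$ by the cycles $\dv(f)$, where
$f$ is an invertible rational function on a Cartier curve $C$ and is a unit
along $C\setminus U$. It does not depend on $U$ \cite[1.3, 1.4]{ESV}. A
morphism $\phe\colon U\to G$ to a group \emph{factors through rational
equivalence} if its linear extension to $Z_0(U)$ kills these cycles.

\begin{theorem}[{\cite[Theorem 1 and 1.13]{ESV}}]\label{esv}
Let $U_1,\dots,U_r$ be the components of $X_\sm$, with points $u_i\in U_i(k)$.
There are a connected group $A=\Alb(X,X_\sing)$ and a morphism
$a^0\colon X_\sm\to A$ with $a^0(u_i)=0$ which factors through rational
equivalence and has the following property. Every rational map to a group $G$
that factors through rational equivalence differs from $h\circ a^0$ by a
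constant on each $U_i$, for a unique homomorphism $h\colon A\to G$. The pair
$(A,a^0)$ commutes with extensions of algebraically closed fields.
\end{theorem}

Put $\bA=A\times\ZZ^r$ and $a=(a^0,e_i)$ on $U_i$, where $(e_i)$ is the standard
basis. Then every rational map as in the theorem is $h\circ a$ for a unique
homomorphism $h\colon\bA\to G$. We call $a$ the \emph{universal map} of $X$.

\subsection{Maps to Commutative Groups}\label{tools}

\emph{Traces.} Let $q\colon I\to P$ be finite locally free over $S$. A morphism
$g\colon I\to G$ to a group has a trace $\Tr_q(g)\colon P\to G$, defined by
means of the relative symmetric power of $I$ \cite[XVII, 6.3]{SGA4}. The trace
is additive, functorial in $G$ and compatible with base change. For $G=\Gm$ it
is the norm. Its value at a geometric point is the sum of the values of $g$ on
the fibre, counted with multiplicities.

\smallskip
For the rest of this subsection the base is an algebraically closed field.

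\smallskip\noindent
\emph{Generation.} Let $f\colon W\to G$ be a morphism from an irreducible
variety whose image contains $0$. The subgroup generated by $f(W)$ is closed
and connected. For large $n$ it is the image of
$f_n\colon W^n\to G$, $(w_j)\mapsto\sum f(w_j)$. The subgroup generated by a
collection of such maps is generated by finitely many of them.

\smallskip\noindent
\emph{Moduli.} Let $\mathfrak m$ be an effective divisor on a smooth connected
projective curve $C$. A morphism $\psi\colon C\setminus\mathfrak m\to G$ has
\emph{modulus} $\mathfrak m$ if $\psi(\dv g)=0$ whenever
$g\equiv1\bmod\mathfrak m$. It then factors, up to translation, through the
generalized Jacobian $J_{\mathfrak m}$, and invariant 1-forms pull back to
sections of $\Omega^1_C(\mathfrak m)$ \cite[Ch.~V]{S1}. If the characteristic
is $p$ and all multiplicities of $\mathfrak m$ are at most $p^n$, then $p^n$
kills the unipotent part of $J_{\mathfrak m}$. Hence $p^nJ_{\mathfrak m}$ is
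semi-abelian.

\smallskip\noindent
\emph{Semi-abelian targets.} Let $V$ be the complement of a divisor $H$ in a
smooth connected projective variety $Y$. There is a universal pointed morphism
$V\to\Alb^{\mathrm{sa}}(V)$ to a semi-abelian variety. The target is an
extension of $\Alb(Y)$ by the torus whose characters are the algebraically
trivial divisors supported on $H$ \cite{S2}. By the Gysin sequence this
morphism induces an isomorphism on $H^1$ with $\mathbb Q_\ell$-coefficients,
and on $H^1_{\mathrm{dR}}$ in characteristic $0$.

\section{Abel's Relations}

Let $X$ be a family over $S$, and let $U$ be admissible. For a tuple
$\bm=(m_1,\dots,m_d)$ of positive integers, let $P_\bm$ be the product over $S$
of the projective spaces of forms of degree $m_i$ on $\PP^N$. Let
$I_\bm\subset X\times_SP_\bm$ be the locus where all $d$ forms vanish. Let
$P_\bm(U)\subset P_\bm$ be the open subset over which $I_\bm$ is finite and
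contained in $U\times_SP_\bm$. There $I_\bm$ is a relative complete
intersection, hence finite locally free. By Bertini's theorem it is \'etale
over an open subset $P^\et_\bm(U)$ which is dense in every fibre.

\begin{definition}\label{abel}
The \emph{Abel sum} $\Sigma_\bm\phe\colon P_\bm(U)\to G$ of a morphism
$\phe\colon U\to G$ to a group is the trace of $I_\bm\to U\to G$. We say that
$\phe$ \emph{satisfies Abel's relations} if every $\Sigma_\bm\phe$ is constant,
that is, factors through $S$.
\end{definition}

Constancy may be tested on any open subset that is dense in the fibres, since
such a subset is schematically dense. So the condition does not depend on $U$.
It is preserved by base change and by homomorphisms, and may be tested after a
faithfully flat quasi-compact base change. Constancy also means that the two
pull-backs to $P_\bm(U)\times_SP_\bm(U)$ agree. Thus for reduced $S$ it may be
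tested on the generic fibres.

The name refers to Abel's theorem; for its counterpart for differential forms
on singular varieties see \cite{HP}. The moving arguments below are of the
kind used in \cite{LW,ESV}. For the rest of this section $S=\Spec k$, with $k$
algebraically closed.

\begin{lemma}\label{residual}
Let $\phe\colon U\to G$ satisfy Abel's relations. Let
$\Gamma=X\cap H_1\cap\dots\cap H_{d-1}$, with hypersurfaces $H_i$, be of
dimension $1$ with $\Gamma\setminus U$ finite. Let $C$ be a union of components
along which $\Gamma$ is generically reduced, and $f$ an invertible rational
function on $C$. Extend $f$ by $1$ to a rational function $F$ on $\Gamma_\red$.
If $F$ is a unit along $\Gamma_\red\setminus U$, then $\phe(\dv f)=0$.
\end{lemma}

\begin{proof}
The ideal of denominators of $F$ defines a finite subset of $U$. In large
degree it has a section $h'$ that vanishes on no component of $\Gamma_\red$ and
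at no point outside $U$. Then $h=Fh'$ has the same non-vanishing properties,
and both sections lift to forms on $\PP^N$. Together with the $H_i$ they give
two points of some $P_\bm(U)$. Since $\Gamma\cap U$ is Cohen--Macaulay, the
cycle cut out by $h$ is the sum of the divisors of $h$ on the components of
$\Gamma$, weighted by their multiplicities. The same holds for $h'$. The
difference of the two cycles is therefore $\dv f$.
\end{proof}

\begin{theorem}\label{equivalence}
A morphism $\phe\colon U\to G$ factors through rational equivalence if and only
if it satisfies Abel's relations.
\end{theorem}

\begin{proof}
By Bertini's theorem, $d-1$ general hypersurfaces cut out a Cartier curve $C$.
The quotient of two general forms of the same degree is a unit along
$C\setminus U$. So if $\phe$ factors through rational equivalence,
$\Sigma_\bm\phe$ is generically independent of each of its $d$ variables. Hence
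it is constant.

Conversely, let $f$ be a function on a Cartier curve $C$ as in the definition
of $\CH_0$. Take $m$ such that $\mathcal I_C(m)$ is generated by forms of degree
$m$, and take $d-1$ general such forms. They generate $\mathcal I_C$ at the
points of $C\setminus U$ and at the generic points of $C$, because $d-1$
generators suffice there. The linear system has no base points outside $C$, and
$\dim(X\setminus U)\le d-1$. So the forms cut out a curve $\Gamma$ with
$\Gamma\setminus U$ finite. Near a point of $\Gamma\setminus U$, either
$\Gamma=C$ or $\Gamma$ is disjoint from $C$. Lemma \ref{residual} gives
$\phe(\dv f)=0$.
\end{proof}

\begin{remark}
In \cite{ESV}, $X$ may also have components of dimension less than $d$, whose
points count as singular. A reduced Cartier curve passes only through
Cohen--Macaulay points of $X$, so it misses these components. So does a general
complete intersection curve on the union $X'$ of the $d$-dimensional
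components. The proof above thus shows that $X$ and $X'$ have the same Albanese
variety. Over a field, purity of dimension is therefore no restriction.
\end{remark}

\begin{lemma}\label{modulus}
Let $\phe\colon U\to G$ satisfy Abel's relations. Let $\rho\colon\tilde C\to X$
be a non-constant morphism from a smooth connected projective curve whose image
meets $U$, with $\deg\rho^*\cO(1)\le\delta$. Put $D=\delta^{d-1}\deg X$. Then
$\phe\circ\rho$ has modulus $\delta D^2\cdot\rho^{-1}(X\setminus U)_\red$.
\end{lemma}

\begin{proof}
The image $C$ of $\rho$ has degree at most $\delta$. The forms of degree
$\delta$ that vanish on $C$ have no other common zero and generate its ideal at
its generic point; it suffices to use cones over $C$
\cite[proof of Theorem 1]{Mu}. So $d-1$ general such forms cut out a curve
$\Gamma$ as in Lemma \ref{residual}, and $\deg\Gamma_\red\le D$. A general
projection maps $\Gamma_\red$ birationally onto a plane curve. By the genus
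formula, the conductor of that plane curve has degree at most $D(D-1)$ on the
normalization. It is contained in the conductor of $\Gamma_\red$.

Let $g$ be a function on $\tilde C$ with $g\equiv1$ to order $\delta D^2$ above
$X\setminus U$. The map from $\tilde C$ to the normalization of $C$ has degree
at most $\delta$. So the norm $f$ of $g$ satisfies $f\equiv1$ to order $D^2$
above $X\setminus U$. Then $F-1$ lies in the conductor and in the maximal ideal
at each point of $\Gamma_\red\setminus U$. Lemma \ref{residual} gives
$\phe(\rho_*\dv g)=\phe(\dv f)=0$.
\end{proof}

\section{Albanese Schemes}

\begin{definition}\label{albscheme}
An \emph{Albanese scheme} of a family $X/S$ is a group $\bA$ over $S$ with a
morphism $a\colon X_\sm\to\bA$ that satisfies Abel's relations and has the
following property. For every $S$-scheme $T$, every rational map from $X_T$ to a
group $G$ over $T$ that satisfies Abel's relations is $h\circ a_T$ for a unique
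homomorphism $h\colon\bA_T\to G$.
\end{definition}

By definition Albanese schemes commute with base change. For reduced $T$ the
maps in question are those that factor through rational equivalence on all
geometric fibres. So over a reduced base the pair $(\bA,a)$ does not depend on
the projective embedding.

We need two properties of the universal map. The first goes back to Igusa and
Serre; see \cite{S2}.

\begin{lemma}\label{maximal}
In the situation of Theorem \ref{esv}, let $\Pi=\prod U_i$ and define
$f\colon\Pi\to A$ by $f(x)=\sum a^0(x_i)$.
\begin{enumerate}
\item[(a)] Pull-back by $a^0$ is injective on invariant 1-forms.
\item[(b)] For large $n$, the sum map $f_n\colon\Pi^n\to A$ is dominant with
geometrically integral generic fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
By universality $f$ generates $A$. Moreover,
\begin{itemize}
\item[$(*)$] if $a^0$ lifts along an isogeny $A'\to A$ of connected groups, then
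this isogeny is an isomorphism.
\end{itemize}
Indeed, each Abel sum of the lift maps an integral variety into a finite
scheme, so it is constant. Universality then provides a section $A\to A'$.

(a) Let $E$ be the space of invariant forms killed by $a^0$. In characteristic
$0$, the map $f_n$ is generically smooth for large $n$, so $E=0$. In
characteristic $p$, the space $E$ is stable under the Cartier operator $C$. For
invariant $\omega$ and $\xi$ one has
$\langle\omega,\xi^p\rangle=\langle C\omega,\xi\rangle^p$. So $E^\perp\subset\Lie A$
is a restricted subalgebra, and is the Lie algebra of a subgroup scheme $N$ of
the Frobenius kernel. The map $X_\sm\to A/N$ has zero differential, hence
factors through $X_\sm^{(p)}$. Thus $(a^0)^{(p)}$ lifts along the isogeny
$A/N\to A^{(p)}$, which has degree $p^{\dim E}$. Untwisting and applying $(*)$
gives $E=0$.

(b) By (a), the images of the differentials of $f$, translated to the origin,
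span $\Lie A$. So $f_n$ is generically smooth for $n>\dim A$, and we consider
only such $n$. Let $V_n$ be the normalization of $A$ in the algebraic closure of
$k(A)$ in $k(\Pi^n)$. Then $f_n$ factors through a morphism
$g_n\colon\Pi^n\to V_n$ with geometrically integral generic fibre. Every
$A$-morphism from $\Pi^n$ to a finite $A$-scheme factors uniquely through $g_n$.
The same holds for $g_n\times g_n$ over $A\times A$.

Appending the base point $u=(u_i)$ gives finite surjective $A$-morphisms
$V_n\to V_{n+1}$. For $n\ge n_0$ they have degree one and are isomorphisms; call
the common variety $V$. For $n\ge n_0+2$ the symmetric group on $n$ letters acts
on $V$. The transposition of the last two letters acts trivially, since it fixes
$\Pi^{n_0}\times\{u\}^{n-n_0}$, which dominates $V$. So all permutations act
trivially, and $g_n$ is symmetric.

Now $g_{2n}=\mu\circ(g_n\times g_n)$ for a morphism $\mu\colon V\times V\to V$
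lying over the addition of $A$. By symmetry $\mu$ does not depend on $n$, and it
makes $V$ a commutative monoid with unit $g_n(u,\dots,u)$. Each translation of
$V$ covers a translation of $A$, so it is finite and hence surjective. All
points of $V$ are therefore invertible, and $V$ is an algebraic group. The map
$a^0$ lifts along the isogeny $V\to A$, so $V=A$ by $(*)$.
\end{proof}

\begin{proposition}\label{criterion}
Let $X/S$ be a family and $\bA$ a group over $S$. Suppose that
$a\colon X_\sm\to\bA$ satisfies Abel's relations and is the universal map on
every geometric fibre. Then $(\bA,a)$ is an Albanese scheme.
\end{proposition}

\begin{proof}
The hypothesis is stable under base change, so we may take $T=S$. Let
$\phe\colon U\to G$ satisfy Abel's relations. On
$Z=\coprod_{m,n}U^m\times_SU^n$ consider
\[
\sigma=\textstyle\sum a(x_i)-\sum a(y_j),\qquad
\sigma_\phe=\sum\phe(x_i)-\sum\phe(y_j).
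\]
Let $W\subset Z$ be the smooth locus of $\sigma$. In each geometric fibre its
image is non-empty by Lemma \ref{maximal}. This image is stable under
translation by the points $\pm a(x)$, $x\in U$, which generate the group. So
$W\to\bA$ is smooth and surjective, and $h$ is unique. By descent, $h$ exists if
and only if the two pull-backs of $\sigma_\phe$ to $W\times_\bA Z$ agree: in that
case $\sigma_\phe=h\circ\sigma$ for a morphism $h$, which is then a
homomorphism.

This equality can be tested over the Artin rings $\cO_{S,s}/\mathfrak m_s^n$, and
after flat local extension. So we may assume $S=\Spec R$, with $R$ local
artinian and with algebraically closed residue field $k$. We induct on the length
of $R$. The case $R=k$ holds by hypothesis and Theorem \ref{equivalence}.

Let $I\subset R$ be an ideal of length one, and let $h'$ be the solution over
$R/I$. The local lifts of $h'$ to morphisms $\bA\to G$ form a torsor $E$ over
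$\bA_k$ under the vector group $\Lie(G_k)\otimes I$. This construction is
additive in $h'$ and compatible with pull-back to smooth $R$-schemes. As $h'$ is
a homomorphism, addition of lifts makes $E$ a group, and an extension of $\bA_k$.
For a smooth $R$-scheme $Q$ we obtain a homomorphism, functorial in $Q$,
\[
\theta\colon\{(z,g)\in\bA(Q)\times G(Q): g\equiv h'(z)\bmod I\}
\longrightarrow E(Q_k).
\]
For fixed $z$ it is a bijection onto the set of lifts of $z_k$.

Put $\psi=\theta(a,\phe)\colon U_k\to E$. On an \'etale cover of $P_\bm^\et(U)$,
Abel sums are ordinary sums, so they commute with $\theta$. Hence $\psi$
satisfies Abel's relations, and $\psi=\tau\circ a_k$ for a homomorphism
$\tau\colon\bA_k\to E$. By uniqueness $\tau$ is a section. So
$\tau=\theta(\mathrm{id},h)$ for a lift $h$ of $h'$. The injectivity of $\theta$
for fixed $z$ shows that $h$ is a homomorphism and that $h\circ a=\phe$.
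\end{proof}

\section{Kernel of the Push-forward of Divisors}

Let $X$ and $Y$ be families over $S$. Let $\pi\colon Y\to X$ be an isomorphism
over an admissible $U\subset X$ whose preimage is dense in every fibre of $Y$. By
a \emph{divisor on $Y_T$ supported outside $U$} we mean an isomorphism class of
line bundles on $Y_T$ with a trivialization over $U_T$.

Consider $q\colon Y\times_XI_\bm\to P_\bm$, and let $P^\circ_\bm\supset P_\bm(U)$ be
the largest open subset over which $q$ is finite and flat. The source of $q$ is
a product of projective bundles over $Y$. On a geometric fibre it is reduced, and
each component has dimension $\dim P_\bm$ and maps onto $P_\bm$. So there $q$ is
finite and flat over all points of codimension one. By the fibrewise criterion
of flatness, the complement of $P_\bm^\circ$ has codimension at least $2$ in every
fibre. Hence
\begin{equation}\label{hartogs}
\cO\bigl((P^\circ_\bm)_T\bigr)=\cO(T)\qquad\text{for all }T\to S.
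\end{equation}

\begin{definition}\label{divyx}
Let $D$ be a divisor on $Y_T$ supported outside $U$. Its \emph{push-forward}
$\pi_\bm(D)$ is the norm along $q$ of its pull-back to $Y\times_XI_\bm$. This is a
divisor on $(P_\bm^\circ)_T$ supported outside $P_\bm(U)$. We let $\Div_{Y/X}(T)$ be
the group of those $D$ with $\pi_\bm(D)=0$ for all $\bm$.
\end{definition}

Thus $\pi_\bm(D)$ is the Chow form of the image of $D$ in $X$. The next proof
follows the use of $\Gm$-extensions in \cite{Ru1,Ru2}, with Chow forms in place
of local symbols.

\begin{proposition}\label{duality}
Suppose that $X$ has an Albanese scheme $\bA$, with identity component $A$, and
that the irreducible components of each geometric fibre of $Y$ are disjoint. Let
$L\subset A$ be a flat affine closed subgroup scheme such that $B=A/L$ is an
abelian scheme. Suppose that $U\to\bA/L$ extends to $b\colon Y\to\bA/L$. Then
there is a canonical isomorphism of functors over $B^\vee$
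\[
L^\vee\ \xrightarrow{\ \sim\ }\ \Div_{Y/X}\times_{\Pic_Y}B^\vee,
\]
where $B^\vee\to\Pic_Y$ is pull-back by $b$.
\end{proposition}

\begin{proof}
The $L$-torsor $b^*\bA$ on $Y$ has the section $a$ over $U$. Pushing it out along
a character gives a divisor supported outside $U$; this defines the map. The
assertion is \'etale local on $S$. So we may assume that $Y$ is a disjoint union
of $r$ schemes with geometrically irreducible fibres and with sections
$u_i\in U(S)$. Then $\bA=A\times\ZZ^r$, and we regard $b$ as a morphism $Y\to B$
with $b(u_i)=0$.

By the Barsotti--Weil formula, a point of $B^\vee(T)$ is an extension $G$ of $B_T$
by $\Gm$. The characters of $L_T$ lying over this point correspond to the
homomorphisms $A_T\to G$ over $B_T$. By the universal property, these correspond
to the lifts $\phe\colon U_T\to G$ of $b$ that have $\phe(u_i)=0$ and satisfy
Abel's relations.

A lift $\phe$ with $\phe(u_i)=0$ is a trivialization of $b^*G$ over $U_T$ that
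respects the rigidifications along the $u_i$. Since $\Pic_Y(T)$ classifies
rigidified line bundles, such lifts correspond bijectively to the divisors $D$
supported outside $U$ whose class is $b^*G$. It remains to show that
$\Sigma_\bm\phe$ is constant if and only if $\pi_\bm(D)=0$.

The morphism $\Tr_q(b)$ is constant on $P_\bm(U)$, hence on $P^\circ_\bm$. Locally
on $T$, lift its value to $c\in G(T)$. In multiplicative notation,
$\Sigma_\bm\phe=c\cdot v$ for a unit $v$ on $P_\bm(U)_T$. Locally on
$(P_\bm^\circ)_T$, the pull-back of $b$ lifts to a morphism $\tilde b$ to $G$,
because $q$ is finite. Then $\phe=\tilde b\cdot t$, where $t$ is a local equation
of $D$. Taking traces shows that $v$ is the norm of $t$ times a unit. So
$\pi_\bm(D)$ is the divisor of $v$. It vanishes if and only if $v$ extends to a
unit on $(P^\circ_\bm)_T$. By \eqref{hartogs} this means that $v$ is constant.
\end{proof}

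\section{Dimension of the Albanese in Families}

For a family $X/S$ we write $A_s=\Alb(X_s,(X_s)_\sing)$, with the maps $a_s$ and
$a_s^0$ of Theorem \ref{esv}.

\subsection{The Generic Bound}

\begin{proposition}\label{generic}
Let $S$ be integral and noetherian, with geometric generic point $\eta$. Then
$\dim A_s\le\dim A_\eta$ for all $s$ in a dense open subset of $S$.
\end{proposition}

The proof occupies this subsection. By Chevalley's theorem we may replace $S$ by
any integral scheme that is dominant and of finite type over it. So finitely many
objects of finite presentation over $k(\eta)$, together with their constructible
properties, may be assumed to be given over $S$ \cite[\S\S8--9]{EGA}. We call this
\emph{spreading out}.

Each component $X_i$ of $X_\eta$ has a smooth projective alteration $Y_i$ with a
finite group $\Delta_i$ of $X_i$-automorphisms such that $k(Y_i)^{\Delta_i}$ is
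purely inseparable over $k(X_i)$ \cite[Theorem 7.3]{dJ}. If $k(\eta)$ has
characteristic $0$, take a resolution of singularities. Put $Y=\coprod Y_i$, with
the map $\pi\colon Y\to X_\eta$, and embed $Y$ in a projective space. Choose an
ample effective divisor $H$ on $Y$, stable under the $\Delta_i$, such that
\begin{itemize}
\item $\pi$ maps $V=Y\setminus H$ quasi-finitely into the smooth locus, and by an
open immersion in characteristic $0$;
\item $H^j(Y,\cO(tH))=0$ for all $j,t>0$.
\end{itemize}
Put $V_i=V\cap Y_i$, choose a base point on each $V_i$, and spread out.

A \emph{test curve} is a smooth section of some $Y_{i,s}$ by a linear space of
codimension $d-1$, not contained in $H$. Test curves are connected. Two general
points of $Y_{i,s}$ lie on a test curve. So does a general point of a given
component of $H_s$, with a general tangent direction. Both facts follow from
Bertini's theorem, as the incidence varieties involved are irreducible. The
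degree of $\pi^*\cO(1)$ on test curves is bounded. By Lemma \ref{modulus} there is
an integer $e$, independent of $s$, such that
\begin{equation}\label{uniform}
a_s^0\circ\pi\ \text{ has modulus }\ e\cdot(H\cap C)_\red\ \text{ on every test
curve }C.
\end{equation}

\begin{lemma}\label{poles}
Let $\psi\colon V_s\to G$ have modulus $tH|_C$ on every test curve $C$. Then
invariant 1-forms on $G$ pull back to sections of $\Omega^1_{Y_s}(tH)$.
\end{lemma}

\begin{proof}
Suppose that a pull-back, viewed as a rational section of this sheaf, has a pole
along a component of $H_s$. Its leading coefficient does not vanish on a general
tangent direction at a general point of that component. So its restriction to
some test curve $C$ is not a section of $\Omega^1_C(tH)$. This contradicts
No.~\ref{tools}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic} when $k(\eta)$ has
characteristic $0$]
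The other fibres may have any characteristic. Regard $V$ as an admissible open
subset of $X$. We may assume that $S$ is affine and that
$\cW=H^0(Y,\Omega^1_{Y/S}(eH))$ is free and commutes with base change. For a
1-form $\omega$ on $V_s$, let $\Sigma_\bm\omega$ be its trace on
$P_\bm^\et(V_s)$. For a morphism $\psi$ to a group and an invariant form
$\omega'$ we have $\Sigma_\bm(\psi^*\omega')=(\Sigma_\bm\psi)^*\omega'$.

Let $\cW'_s\subset\cW_s$ consist of the closed forms whose traces all vanish.
Lemmas \ref{maximal}(a) and \ref{poles} give $\dim A_s\le\dim\cW'_s$. The subspace
$\cW'_\eta$ is defined by finitely many independent linear conditions. Each can
be taken to say that $d\omega$, or some $\Sigma_\bm\omega$, vanishes on given
tangent vectors at a given point. Spreading these out, we get
$\dim\cW'_s\le\dim\cW'_\eta$. It remains to show that every $\omega\in\cW'_\eta$
is the pull-back of an invariant form on $A_\eta$.

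As in \cite{FW}, $\omega$ is the pull-back of an invariant form $\omega'$ by some
morphism $\psi\colon V_\eta\to G$ to a connected group. To see this, let $G_i$ be
the universal vector extension of $\Alb^{\mathrm{sa}}(V_{i,\eta})$. Its invariant
forms map isomorphically onto $H^1_{\mathrm{dR}}(G_i)$. Since $V_{i,\eta}$ is
affine, its Albanese map lifts to $G_i$, and the lift induces an isomorphism on
$H^1_{\mathrm{dR}}$. So on $V_{i,\eta}$ the form $\omega$ is the pull-back of an
invariant form plus an exact form. We can take $G=\prod(G_i\times\Ga)$.

Let $N\subset G$ be generated by the differences of two values of the same Abel
sum of $\psi$. Since $(\Sigma_\bm\psi)^*\omega'=0$ for all $\bm$, generic
smoothness shows that $\omega'$ vanishes on $N$. So $\omega'$ descends to $G/N$.
The map $V_\eta\to G/N$ satisfies Abel's relations, hence factors through
$a_\eta$.
\end{proof}

Now let $k(\eta)$ have characteristic $p>0$. Fix $n\ge1$ with $p^n\ge e$. We may
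assume that, for $0\le i\le n$, the sheaf $\cO(p^iH)$ has no higher cohomology on
the fibres and has a free direct image. Consider the Witt vectors
$(0,\dots,0,g,0,\dots,0)$ of length $n$ in which $g$ has position
$i\in\{0,\dots,n-1\}$ and runs through a basis of $H^0(Y,\cO(p^{i+1}H))$. They are
the components of an $S$-morphism
\[
w\colon V\longrightarrow W_n^M.
\]
The next lemma is a global form of the description of moduli by Frobenius and
pole orders due to Kato and Russell \cite{KR}.

\begin{lemma}\label{witt}
Let $\phe\colon V_s\to W_n$ have modulus $p^nH|_C$ on every test curve $C$. Then
$\phe=\lambda\circ w_s$ for a homomorphism $\lambda\colon W_n^M\to W_n$ over
$k(s)$.
\end{lemma}

\begin{proof}
We work over $k=k(s)$ and drop the index $s$. Let $\cP_j$ be the sheaf on $Y$ of
Witt vectors $(f_0,\dots,f_{n-1})$ with $f_i\in\cO(p^{i+j}H)$. If $h$ is a local
equation of $H$, it equals $[h]^{-p^j}W_n\cO_Y$. It has a filtration with
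quotients $\cO(p^{i+j}H)$, $0\le i<n$. Hence $H^1(Y,\cP_0)=0$. By subtracting one
coordinate at a time, we also see that $H^0(Y,\cP_1)$ is spanned over $W_n(k)$ by
the components of $w$.

Sections of $\cP_1$ have modulus $p^nH|_C$ on each test curve $C$. Indeed, let
$x\in C$ have multiplicity $\mu>0$ in $H|_C$, let $t$ be a parameter at $x$, and let
$g\equiv1\bmod t^{p^n\mu}$. By Witt's formula \cite[\S7]{KR}, the local symbol of
$(f_i)$ and $g$ at $x$ is, up to an automorphism of $W_n(k)$,
\[
\operatorname{Res}\Bigl(\sum_ip^i\tilde f_i^{\,p^{n-1-i}}\,
\frac{d\tilde g}{\tilde g}\Bigr),
\]
where the tildes denote lifts to $W_n(k)((t))$. For the obvious lifts, the sum has
a pole of order at most $p^n\mu$. The form $d\tilde g$ is divisible by
$t^{p^n\mu}$, since $p^n=0$ in $W_n(k)$. So the symbol vanishes.

Serre's differential $\partial(f)=\sum_if_i^{\,p^{n-1-i}-1}df_i$ is additive; in
other words, it is the pull-back of an invariant form on $W_n$. On a smooth
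variety the kernel of $\partial\colon W_n\cO\to\Omega^1$ is $FW_n\cO$, and its
image is $B_n\Omega^1$ (\cite[\S7]{S3}, \cite[I.3.11]{Il}). This image is the
kernel of the $n$-fold Cartier operator, so a regular form belongs to it if it
does so generically. Moreover $\partial([h]^{-p}f)=h^{-p^n}\partial f$. We obtain
an exact sequence
\[
0\longrightarrow\cP_0\xrightarrow{\ F\ }\cP_1\xrightarrow{\ \partial\ }
\mathcal B\longrightarrow0,
\]
where $\mathcal B\subset\Omega^1_Y(p^nH)$ consists of the forms that are
generically in the image of $\partial$.

The vector $\phe$ is a section of $\cP_j$ for some $j\ge1$, and we induct on $j$.
The case $j=1$ was settled above. Let $j>1$. By Lemma \ref{poles},
$\partial\phe\in H^0(Y,\mathcal B)$. Since $H^1(Y,\cP_0)=0$, we can write
\[
\phe=\phe_0+F\phe_1,\qquad\phe_0\in H^0(Y,\cP_1),\quad\phe_1\in W_n\cO(V).
\]
Then $F\phe_1$ lies in $\cP_j$, so $\phe_1$ lies in $\cP_{j-1}$. Also $F\phe_1$ has
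modulus $p^nH|_C$ on test curves. So does $\phe_1$, because $F$ is injective on
$W_n(k)$. The induction hypothesis applies to $\phe_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic} when $k(\eta)$ has
characteristic $p$]
Let $Z_0(V_s)^0$ be the group of 0-cycles of degree $0$ on each $V_{i,s}$.

\emph{Step 1. We construct a group $G$ of finite type over $S$ and a morphism
$\psi\colon V\to G$ such that, for all $s$,}
\begin{equation}\label{finite}
\{a_s(\pi_*z): z\in Z_0(V_s)^0,\ \psi(z)=0\}\quad\text{is finite.}
\end{equation}
The group $A_s$ is generated by the images of the generalized Jacobians of test
curves with the moduli \eqref{uniform}. So $p^nA_s$ is semi-abelian. The quotient
$A_s/p^nA_s$ is killed by $p^n$, so it is isogenous to a product of Witt groups of
length at most $n$ \cite[VII, Theorem 1]{S1}. Let $A'_s$ be the quotient of $A_s$ by
its unipotent part. The unipotent part meets $p^nA_s$ in a finite group. So there is
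a homomorphism with finite kernel
\[
A_s\longrightarrow A'_s\times W_n^{c}
\]
for some $c$. By Lemma \ref{witt}, a cycle killed by $w$ has image $0$ in
$W_n^{c}$.

Spread out $V_{i,\eta}\to\Alb^{\mathrm{sa}}(V_{i,\eta})$ to a morphism $V_i\to G_i$,
where $G_i$ is an extension of an abelian scheme by a torus, generated by $V_i$ in
each fibre. The first $\ell$-adic Betti number of $V_{i,s}$ is constant on a dense
open subset of $S$, by Poincar\'e duality and the constructibility of cohomology
with compact supports. There the surjection
$\Alb^{\mathrm{sa}}(V_{i,s})\to G_{i,s}$ preserves the rank of the Tate module, so
it is an isogeny. Hence the cycles killed in $\prod G_{i,s}$ have finite image in
$A'_s$.

Thus the resulting map $\psi\colon V\to\prod G_i\times W_n^M$ satisfies
\eqref{finite}. Translate it on each $V_i$ so that the base point goes to $0$. Let
$G$ be obtained by spreading out the subgroup generated by $\psi(V_\eta)$.

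\emph{Step 2. Relations.} Over $k(\eta)$ consider the following families of
0-cycles $z_q$ on $V$, parametrized by integral varieties $Q$.
\begin{enumerate}
\item[(i)] $Q=V_i$ and $z_q=[\gamma q]-[q]$, for $\gamma\in\Delta_i$.
\item[(ii)] $Q$ dominates $P_\bm^\et(X_\sm)$ and $z_q=\sum_j[y_j(q)]$. Here the
$y_j\colon Q\to V$ are morphisms such that the $\pi y_j(q)$ enumerate the
corresponding complete intersection.
\end{enumerate}
For each $\bm$ a family (ii) exists: lift the points of the generic intersection
to $V$ over a finite extension of the function field of $P_\bm$.

Let $N_\eta\subset G_\eta$ be generated by all $\psi(z_q-z_{q'})$, with $q,q'$ in the
same $Q$. It is the image of a finite product of varieties $Q\times Q$ under the
sum of these maps. Spread out these finitely many families, the subgroup, and the
surjection onto it. On every fibre we have $a_s(\pi_*(z_q-z_{q'}))=0$, trivially in
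case (i) and by Abel's relations in case (ii).

The image of $Z_0(V_s)^0$ in $G_s\times A_s$ is a closed connected subgroup. By
\eqref{finite} its dimension is at most $\dim G_s$. It maps onto $A_s$ and contains
$N_s\times0$. Therefore
\[
\dim A_s\le\dim G_s-\dim N_s=\dim G_\eta/N_\eta .
\]

\emph{Step 3. We have $\dim G_\eta/N_\eta\le\dim A_\eta$.} By (i),
$\psi(\gamma y)-\psi(y)$ is a constant $c_\gamma\in G_\eta/N_\eta$ for $y\in V_i$.
The map $\gamma\mapsto c_\gamma$ is a homomorphism on $\Delta_i$. So the $c_\gamma$
generate a finite subgroup; let $G'$ be the quotient by it. The map
$V_\eta\to G'$ is invariant under the $\Delta_i$. Its composite with a high power of
Frobenius $G'\to G'^{(p^j)}$ is therefore $\phe\circ\pi$ for a rational map $\phe$ on
$X_\eta$. By (ii), $\phe$ satisfies Abel's relations. Since $\psi$ generates
$G_\eta$, the induced homomorphism $A_\eta\to G'^{(p^j)}$ is surjective.
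\end{proof}

\subsection{Specialization}

\begin{proposition}\label{special}
Let $X$ be a family over a complete discrete valuation ring $R$ with algebraically
closed residue field. Let $0$ be the closed point and $\eta$ the geometric generic
point. Then $\dim A_0\ge\dim A_\eta$.
\end{proposition}

\begin{proof}
After a finite extension of the fraction field $K$, we may assume that the
components of $X_\eta$, the group $A=A_\eta$ and the map $a^0_\eta$ are defined over
$K$. We may also assume that $A$ is obtained from a semi-abelian variety by
successive extensions by $\Ga$.

Let $U_{i,0}$ be the components of the special fibre of $X_\sm$. Choose a section
$u_i$ through each. Let $U_i\subset X_\sm$ be the open subset formed by $U_{i,0}$
and the component of the generic fibre that contains $u_i$. As $X$ is projective
and flat, every component of the generic fibre occurs. Put
$a_i=a^0_\eta-a^0_\eta(u_i)$ on $U_{i,K}$. A \emph{model} is a group $\cA$ of finite
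type over $R$, with generic fibre $A$, such that all $a_i$ extend to morphisms
$U_i\to\cA$.

\emph{Models exist.} If $A$ is semi-abelian, take the identity component of its
N\'eron lft-model \cite[10.2, Theorem 2]{BLR}. Suppose that $A$ is an extension of
$A''$ by $\Ga$, and that $\cA''$ is a model of $A''$. The $\Ga$-torsor $A\to A''$ is
trivial over affine open subsets. This torsor, its group law and the lifts $a_i$
are therefore given by finitely many functions, subject to linear identities. The
functions live on the generic fibres of affine open subsets of $\cA''$, of
$\cA''\times_R\cA''$ and of the $U_i$. Rescaling the coordinate of $\Ga$ makes all of
them integral. The identities persist by flatness, and we obtain a model of $A$.

Let $\omega_A$ be the $K$-vector space of invariant forms. Let
$\Lambda\subset\omega_A$ consist of the forms whose pull-backs by all $a_i$ are
sections of $\Omega^1_{U_i/R}$. By Lemma \ref{maximal}(a), the orders of these
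pull-backs along the $U_{i,0}$ define a norm on $\omega_A$, with unit ball $\Lambda$.
As $K$ is complete, $\Lambda$ is a lattice. It contains the lattice $\omega_\cA$ of
invariant forms of every model. So we may choose $\cA$ with $\omega_\cA$ maximal.

Let $N\subset\cA_0$ be the subgroup generated by the $a_i(U_{i,0})$. The dilatation
$\cA'$ of $\cA$ along $N$ is again a model \cite[3.2, Propositions 1--3]{BLR}, and
$\cA'_0$ maps into $N$. If $\dim N<\dim A$, then $\cA'\to\cA$ is not \'etale, so
$\omega_\cA\subsetneq\omega_{\cA'}$. Hence $\dim N=\dim A$.

The map $\coprod U_{i,0}\to N$ given by the $a_i$ satisfies Abel's relations.
Indeed, lift two closed points of the special fibre of $P_\bm^\et(X_\sm)$ to
$R$-points. The two intersections consist of sections of the $U_i$. By B\'ezout's
theorem on the special fibre, they have the same number of sections through each
$U_{i,0}$. So the two sums of values of the $a_i$ agree in $A(K)$, hence in
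$\cA(R)$. It follows that $A_0$ maps onto $N$.
\end{proof}

\section{The Universal Regular Quotient over a Base}\label{final}

\subsection{Descent to an Arbitrary Field}\label{descent}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $U=X_\sm$. The universal map of $X_{\kb}$ comes from a morphism
$a'\colon U_{k'}\to\bA'=A'\times\ZZ^r$ over a finite extension $k'/k$, possibly
inseparable. Let $G$ be the Weil restriction of $\bA'$ to $k$. It is a group
\cite[7.6]{BLR}, and $a'$ corresponds to a $k$-morphism $a\colon U\to G$.

The bijection $G(Q)=\bA'(Q_{k'})$ is additive and functorial in the $k$-scheme $Q$.
Apply it to $Q=\Spec k$ and to an \'etale cover of $P_\bm^\et(U)$ on which Abel sums
become ordinary sums. As $a'$ satisfies Abel's relations, so does $a$.

Let $\bA\subset G$ be the smallest closed subgroup scheme through which $a$
factors. Since $U$ is geometrically reduced, $\bA$ is smooth and its formation
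commutes with field extensions \cite[VI$_{\mathrm B}$, 7.1]{SGA3}. The counit of the
adjunction gives $\varepsilon\colon\bA_{\kb}\to\bA'_{\kb}$ with
$\varepsilon\circ a=a'$. The universal property of $a'$ gives
$h\colon\bA'_{\kb}\to\bA_{\kb}$ with $h\circ a'=a$. Now
$\varepsilon\circ h=\mathrm{id}$ by uniqueness, and $h\circ\varepsilon=\mathrm{id}$
because $a$ generates $\bA_{\kb}$.

So $a\colon U\to\bA$ is the universal map over $\kb$, and by Theorem \ref{esv} over
every algebraically closed extension. By Proposition \ref{criterion} it is an
Albanese scheme. Assertions (a) and (b) follow from Theorem \ref{equivalence}.
\end{proof}

If $X$ is geometrically irreducible, then $\bA/A=\ZZ$, and $a$ maps to the
$A$-torsor lying over $1$. Every torsor under a connected group is the fibre over
$1$ of an extension of $\ZZ$ by that group. So the universal property for torsors
in \cite{Ru2} holds over every field.

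\subsection{The Dual 1-Motive}\label{dual}

\begin{proof}[Proof of Theorem \ref{main2}]
The subgroup scheme $L$ exists and is affine \cite[Theorem 2]{Br}. By minimality
and Galois descent it commutes with passage to a separable closure $k^s$. Every
rational map from $X_{k^s}$ to an abelian variety satisfies Abel's relations,
because an abelian variety contains no rational curves. So it factors through
$(\bA/L)_{k^s}$. The closure of the graph of $X_\sm\to\bA/L$ is therefore a scheme
$Y$ as required.

Now let $Y$ be any such scheme, and choose an admissible $U$ over which $Y\to X$ is
an isomorphism. The components of $Y_{k^s}$ are disjoint, since locally constant
rational maps to an elliptic curve extend. The map $U\to\bA/L$ extends to $Y$ over
$k^s$, hence over $k$. So Proposition \ref{duality} applies, and it remains to
identify $B^\vee$ with $\Pic_Y^{\mathrm{ab}}$.

We may assume $k=k^s$, and choose a rational point of $U$ on each component. Let
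$B'$ be an abelian variety. By the first paragraph, the morphisms $Y\to B'$ that
send these points to $0$ correspond to the homomorphisms $B\to B'$. By means of the
Poincar\'e bundle, they also correspond to the pointed morphisms
$B'^\vee\to\Pic_Y$. By rigidity the latter are the homomorphisms
$B'^\vee\to\Pic_Y^{\mathrm{ab}}$. Yoneda's lemma shows that
$b^*\colon B^\vee\to\Pic_Y^{\mathrm{ab}}$ is an isomorphism.
\end{proof}

\subsection{Existence in Families}\label{families}

\begin{proof}[Proof of Theorem \ref{main3}]
(a) We may assume that $S$ is integral, with function field $K$, and we shrink $S$
freely. By Theorem \ref{main1}, $X_K$ has an Albanese scheme. Over a finite Galois
extension $K'/K$, the smooth locus splits into geometrically irreducible
components with rational points, and the Albanese scheme becomes $A\times\ZZ^r$.
The descent datum is determined by its values on $A$ and on $r$ generators. So it
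spreads out to a finite \'etale Galois cover $S'\to S$, over which $A$ extends to a
quasi-projective group $\cA$ with connected fibres. The datum is effective, as the
orbit of each component is quasi-projective.

We obtain a group $\bA$ over $S$ and a morphism $a\colon X_\sm\to\bA$. It satisfies
Abel's relations, because it does so on the generic fibre and $S$ is reduced. By
Proposition \ref{criterion}, it suffices to show that $a$ is the universal map on
each geometric fibre.

For this we may replace $S$ by $S'$. We may assume that $X_\sm$ is the disjoint union
of $r$ schemes $U_i$ with sections and with geometrically connected fibres. Put
$\Pi=\prod U_i$. By Lemma \ref{maximal}(b), for some $n$ the sum map $\Pi^n\to\cA$ has
geometrically integral fibres over a dense open subset of $\cA$
\cite[9.7.7]{EGA}. We may assume that this subset meets every $\cA_s$. By
Proposition \ref{generic} we may also assume that $\dim A_s\le\dim\cA_s$ for all $s$.

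The universal property of $A_s$ gives a factorization
\[
\Pi_s^n\longrightarrow A_s\longrightarrow\cA_s
\]
of this dominant map. By the bound on the dimension, the second arrow is an isogeny
and the first is dominant. But the function field of $\cA_s$ is algebraically closed
in that of $\Pi_s^n$. So the isogeny has degree one, and $a$ is the universal map on
$X_s$.

Finally, the data $L$, $Y$ and $b$ of No.~\ref{dual} spread out from the generic
fibre. So the hypotheses of Proposition \ref{duality} hold over a dense open subset
of $S$.

(b) Apply (a) to the integral closed subschemes of $S$. Noetherian induction shows
that the function is constructible. Every specialization in $S$ is realized by a
morphism from the spectrum of a complete discrete valuation ring with algebraically
closed residue field. By Proposition \ref{special} the function does not decrease
under specialization. Hence it is upper semicontinuous.
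\end{proof}

\subsection{Necessity of the Hypotheses}\label{sharp}

\begin{example}[The base]
Consider the cubic surfaces $x^3+y^3+z^3+tw^3=0$ over $\mathbb C[t]$. The Albanese
variety is trivial for $t\neq0$. For $t=0$ the surface is a cone, and the Albanese
variety maps onto an elliptic curve. So there is no Albanese scheme near $t=0$
(compare the example in \cite{ESV}).

There is none over $R=\mathbb C[t]/(t^2)$ either. Let $U$ be the smooth locus over
$R$, which is the complement of the vertex. Then $\Omega^1_{U/R}\cong T_{U/R}(-1)$.
The surface is Cohen--Macaulay, so the Euler and normal bundle sequences identify
the global sections of this sheaf with the $(c_1,\dots,c_4)\in R^4$ such that
\[
c_1x^2+c_2y^2+c_3z^2+tc_4w^2=0 .
\]
All of them vanish modulo $t$. On an Albanese scheme, a non-zero invariant form of
the closed fibre would lift. By Lemma \ref{maximal}(a) its pull-back would not
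vanish modulo $t$.
\end{example}

\begin{example}[Geometric reducedness]
Let $k=\mathbb F_p(t)$, and let $X$ be an elliptic curve over $k(t^{1/p})$ with
$j$-invariant $t^{1/p}$, regarded as a $k$-scheme. It is integral and projective.
The Albanese variety of $(X_{\kb})_\red$ has no model over $k$.
\end{example}

\begin{example}[Projectivity]
Schr\"oer \cite{Sc1} constructed a proper normal complex surface with trivial Picard
group. It contains no Cartier curve. So for an affine open subset $U$ of its smooth
locus, every morphism from $U$ to a group factors through rational equivalence. As
$\cO(U)$ has infinite dimension, there is no universal one with a target of finite
dimension.
\end{example}

\section*{Glossary}

\begin{tabular}{lll}
$\bA$, $a$ & Albanese scheme and its map & Definition \ref{albscheme}\\
$A$, $A_s$ & identity component, Albanese of a fibre & Theorem \ref{esv}\\
$L$, $B$ & affine part and abelian quotient of $A$ & Theorem \ref{main2}\\
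$P_\bm$, $I_\bm$ & tuples of hypersurfaces, incidence scheme & Section 2\\
$\Sigma_\bm\phe$ & Abel sum of $\phe$ & Definition \ref{abel}\\
$\Div_{Y/X}$ & divisors with vanishing push-forward & Definition \ref{divyx}\\
$\Alb^{\mathrm{sa}}$ & Serre's semi-abelian Albanese variety & No.~\ref{tools}\\
$W_n$, $F$ & Witt vectors of length $n$, Frobenius & Lemma \ref{witt}
\end{tabular}

\end{document}
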